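\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator*{\LIM}{LIM}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\ol}{\overline}

\begin{document}

\title{The isomorphism problem for algebras of holomorphic functions on Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carando, Garc\'ia and Maestre asked whether an algebra of holomorphic functions of bounded type on a convex balanced open subset of a Banach space determines the dual of that space. We show that it does not: Hilbert space and the trace class have isomorphic algebras of entire functions of bounded type. On balls we prove rigidity theorems that need no approximation property. For arbitrary Banach spaces, the algebras of weakly uniformly continuous holomorphic functions on the unit balls are isomorphic if and only if the duals are isometric. If one of the spaces has the Radon--Nikod\'ym property, the full algebras of bounded type on the balls are isomorphic if and only if the spaces themselves are isometric. The classification rests on an iterated form of the disc trick.
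\end{abstract}

\maketitle

\section{Introduction and background}

\subsection{Holomorphic functions of bounded type}

All Banach spaces are complex, $B_X$ is the open unit ball of $X$, and polynomials are assumed continuous. A polynomial is \emph{approximable} if it is a limit, uniformly on bounded sets, of elements of the unital algebra generated by $X^*$.

\begin{definition}
Let $\Omega\subseteq X$ be open, convex and balanced. The algebra $H_b(\Omega)$ consists of the holomorphic functions on $\Omega$ that are bounded on each set $r\Omega\cap nB_X$, where $0<r<1$ and $n\in\mathbb N$. It carries the topology of uniform convergence on these sets. The closed subalgebra $H_{wu}(\Omega)$ consists of the functions that are weakly uniformly continuous on each of these sets.
\end{definition}

Both are commutative semisimple Fr\'echet algebras, so every algebra isomorphism between two of them is a homeomorphism, by Carpenter's theorem \cite{Car}. We shall treat $\Omega=X$ and $\Omega=B_X$. The second case covers every bounded $\Omega$, after renorming.

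\begin{example}
On $c_0$ every polynomial is approximable, and $H_b=H_{wu}$. On $\ell_2$ the polynomial $\sum x_n^2$ is not weakly continuous on the ball. Thus $H_b(\ell_2)$ is graded by the spaces of homogeneous polynomials, but is not generated in degree one.
\end{example}

\subsection{Our aims, in brief}

We ask how much of $X$ these algebras remember. On balls, our guide is the work of Hartz and Shalit \cite{HS} on tensor algebras of subproduct systems, which are also graded algebras in infinitely many variables. Their classification has two steps. First comes the \emph{disc trick}, which originates in \cite{DRS}: an isomorphism is composed with its inverse and with rotations so that the result preserves evaluation at the origin. Discarding higher order terms then gives a linear equivalence. The same paper uses a quadratic form of infinite rank to refute a Nullstellensatz that holds in finitely many variables.

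We carry the disc trick over to Banach spaces. It survives if it is repeated infinitely often, and it yields our classification on balls. Quadratic forms of infinite rank appear here too: they turn out to behave like new independent variables, and for entire functions they make the second step fail.

\subsection{The isomorphism problem}

The following question is the subject of \cite{CGM}.

\begin{problem}[Carando--Garc\'ia--Maestre]\label{prob}
Let $\Omega\subseteq X$ and $\Omega'\subseteq Y$ be open, convex and balanced. Suppose that $H_b(\Omega)\cong H_b(\Omega')$, or that $H_{wu}(\Omega)\cong H_{wu}(\Omega')$. Must $X^*$ and $Y^*$ be isomorphic?
\end{problem}

The dual is the natural invariant. Indeed, under a regularity hypothesis an isomorphism of the duals induces an isomorphism of the algebras of entire functions \cite{CCG,LZ}.

In \cite{CGM} the answer was shown to be positive for $H_{wu}$ when $X^*$ or $Y^*$ has the approximation property, and sufficient conditions were given for $H_b$. Vieira \cite{Vie} and Carando and Muro \cite{CM} obtained further positive results for $H_b$, on spaces whose polynomials are all approximable. That hypothesis excludes every $\ell_p$ with $1\le p<\infty$. We are not aware of an earlier counterexample, or of a positive result that covers all reflexive spaces.

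\subsection{The main results}

Let $S_p$ denote the Schatten class on $\ell_2$. Our first result answers Problem \ref{prob} in the negative.

\begin{theorem}\label{thm:entire}
For $1\le q<\infty$, the algebras $H_b(S_{2q})$ and $H_b(S_{2q}\oplus S_q)$ are isomorphic. In particular,
\[
H_b(\ell_2)\cong H_b(S_1),
\]
and there are superreflexive spaces $X,Y$ such that $H_b(X)\cong H_b(Y)$ while $X^*$ and $Y^*$ are not isomorphic.
\end{theorem}

On balls, the algebras remember even the norm.

\begin{theorem}\label{thm:balls}
Let $X$ and $Y$ be Banach spaces.
\begin{enumerate}
\item $H_{wu}(B_X)\cong H_{wu}(B_Y)$ if and only if $X^*$ and $Y^*$ are isometrically isomorphic.
\item Suppose that $X$ has the Radon--Nikod\'ym property. Then $H_b(B_X)\cong H_b(B_Y)$ if and only if $X$ and $Y$ are isometrically isomorphic. In this case every isomorphism is composition with a biholomorphism $B_Y\to B_X$.
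\end{enumerate}
\end{theorem}

Part (1) settles the $H_{wu}$ half of Problem \ref{prob} for all bounded domains. Part (2) applies to all reflexive spaces and all separable duals, with no assumption on $Y$. Two special cases are not decided here: $H_b$ on balls of arbitrary spaces without the Radon--Nikod\'ym property, and $H_{wu}$ on unbounded domains without the approximation property.

Section \ref{sec:prelim} contains preliminaries. Theorem \ref{thm:entire} is proved in Section \ref{sec:entire}, and Theorem \ref{thm:balls} in Section \ref{sec:class}.

\section{Holomorphic functions and induced maps}\label{sec:prelim}

\subsection{Polynomials and weak-$*$ continuity}

We recall some standard facts; see \cite{Din,ACG95}. Write $\|f\|_r=\sup_{rB_X}|f|$. Polynomials are Lipschitz on bounded sets. In each of $H_b(X)$, $H_b(B_X)$ and $H_{wu}(B_X)$, the Taylor series at $0$ of an element has its terms in the algebra and converges there.

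Every $f\in H_{wu}(B_X)$ extends uniquely to a holomorphic function on $B_{X^{**}}$ that is weak-$*$ continuous on $r\ol B_{X^{**}}$ for each $r<1$. The extension preserves each $\|f\|_r$, and every such function on $B_{X^{**}}$ arises in this way. We identify $f$ with its extension. The polynomials in $H_{wu}(B_X)$ are then weak-$*$ continuous on all bounded subsets of $X^{**}$, and the linear ones are the elements of $X^*$.

\begin{definition}
A holomorphic map $g\colon B_{Y^{**}}\to B_{X^{**}}$ is \emph{admissible} if for each $s<1$ there is $r<1$ such that $g$ maps $s\ol B_{Y^{**}}$ weak-$*$ continuously into $r\ol B_{X^{**}}$.
\end{definition}

Admissible maps are closed under composition. If $g$ is admissible and $f\in H_{wu}(B_X)$, then $f\circ g\in H_{wu}(B_Y)$.

\subsection{The map induced by an isomorphism}

\begin{lemma}\label{lem:induced}
Let $\mathcal A$ stand for $H_b$ or $H_{wu}$, and let $\varphi\colon\mathcal A(B_X)\to\mathcal A(B_Y)$ be an isomorphism.
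\begin{enumerate}
\item[(a)] $\varphi$ restricts to an isomorphism between the algebras of bounded elements, and this restriction is isometric for the supremum norm.
\item[(b)] The formula $\langle g(y),x^*\rangle=\varphi(x^*)(y)$ defines a holomorphic map $g\colon B_Y\to B_{X^{**}}$. If $\mathcal A=H_{wu}$, it defines an admissible map on $B_{Y^{**}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\|f\|_\infty\le1<|\zeta|$, then $\zeta-f$ is invertible, so $\zeta-\varphi f$ has no zeros. Hence $\|\varphi f\|_\infty\le1$. The same applies to $\varphi^{-1}$.

(b) Given $s<1$, continuity provides $r<1$ and $C$ with $\|\varphi f\|_s\le C\|f\|_r$ for all $f$. Applying this to powers of $f$, we may take $C=1$. Therefore $\|g(y)\|\le r$ when $\|y\|\le s$. A bounded map into $X^{**}$ that is holomorphic against every $x^*\in X^*$ is holomorphic. In the case of $H_{wu}$, weak-$*$ continuity is inherited from the functions $\varphi(x^*)$.
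\end{proof}

\section{Algebras of entire functions}\label{sec:entire}

Fix $1\le q<\infty$. Throughout this section, elements of Schatten classes are regarded as matrices, and
\[
X=S_{2q},\qquad Z=\{t\in S_q:t^T=t\},\qquad P\colon X\to Z,\quad P(x)=xx^T .
\]
By H\"older's inequality, $P$ is a $2$-homogeneous polynomial.

We shall construct automorphisms of $H_b(X)$ that translate $P$ by any prescribed element of $Z$. They allow us to split off $P$ as an independent variable. The main ingredient is a version of the L\'evy Laplacian \cite{Lev}, which is classically known to be a derivation. Derivations of $H_b$ that are not directional derivatives also appear in work of Zagorodnyuk on the spectrum of $H_b$ (see \cite{Zag}), which builds on the convolution of characters from \cite{ACG91}. The principle that forms of infinite rank are free variables, detected by derivations, has an algebraic precedent in \cite{ESS}.

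\subsection{Derivations attached to the quadratic map}

Call a matrix or a column \emph{finite} if it has finitely many nonzero entries. Each $t\in Z$ is the limit of its finite corners, whose norms are at most $\|t\|$. By the Takagi factorization, a finite $t\in Z$ can be written as
\begin{equation}\label{eq:takagi}
t=aa^T=\sum_{i=1}^k a_ia_i^T,\qquad \|a\|_X=\|t\|^{1/2},
\end{equation}
where $a$ is a finite matrix with columns $a_1,\dots,a_k$.

Let $\cP_m$ be the Banach space of polynomials on $X$ of degree at most $m$, normed by the supremum on $B_X$. Fix a Banach limit $\LIM$, that is, a shift invariant state on $\ell_\infty$. Applied pointwise to a bounded sequence in $\cP_m$, it gives an element of $\cP_m$ whose norm is at most the supremum of the norms. For finite $t\in Z$ and a polynomial $f$, define
\[
D_tf(x)=\frac12\LIM_n\sum_{i,j}t_{ij}\frac{\partial^2f}{\partial x_{in}\,\partial x_{jn}}(x).
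\]
This is linear in $t$ and maps $\cP_m$ into $\cP_{m-2}$. If $t=\xi\xi^T$ for a finite column $\xi$, then
\begin{equation}\label{eq:rankone}
D_tf(x)=\tfrac12\LIM_n f''(x)(v_n,v_n),\qquad v_n=\xi e_n^T .
\end{equation}

\begin{lemma}\label{lem:flow}
For each $m$, the map $t\mapsto D_t$ extends to a bounded linear map $Z\to B(\cP_m)$. Each $D_t$ is a locally nilpotent derivation of the algebra of polynomials. The automorphisms $T_t=\exp D_t$ satisfy $T_tT_{-t}=I$ and
\begin{equation}\label{eq:bound}
|T_tf(x)|\le\sup\{|f(x+u)|:\|u\|\le\|t\|^{1/2}\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $t$ be finite and factored as in \eqref{eq:takagi}. With independent uniform random signs $\varepsilon_i$, put
\[
u_n=\sum_{i=1}^k\varepsilon_i\,a_ie_{n+i}^T .
\]
Then $u_nu_n^*=aa^*$, so $\|u_n\|=\|t\|^{1/2}$. Mixed terms have mean zero and $\LIM$ is shift invariant, so \eqref{eq:rankone} gives
\[
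D_tf(x)=\tfrac12\LIM_n\mathbb E\,f''(x)(u_n,u_n).
\]
By the Cauchy estimates, the norm of $D_t$ on $\cP_m$ is at most $C_m\|t\|$. This proves the first assertion. The extended operators still map $\cP_m$ into $\cP_{m-2}$, so they are locally nilpotent.

It suffices to check the Leibniz rule for $t=\xi\xi^T$. By \eqref{eq:rankone},
\[
D_t(fh)(x)-f(x)D_th(x)-h(x)D_tf(x)=\LIM_n\,(f'(x)v_n)(h'(x)v_n).
\]
The $v_n$ span a Hilbert space in $X$, in which they are orthogonal and of equal norm. Hence they are weakly null, and the right side vanishes. It follows that $T_t$ is an automorphism with inverse $T_{-t}$.

By approximation, it is enough to prove \eqref{eq:bound} for finite $t$. Define operators on $\cP_m$ by
\[
M_Nf(x)=\LIM_n\mathbb E\,f(x+N^{-1/2}u_n).
\]
In the Taylor expansion at $x$, the terms of odd order vanish because $u_n$ is symmetrically distributed. Hence $M_N=I+N^{-1}D_t+O(N^{-2})$ in the norm of $B(\cP_m)$, and consequently $M_N^N\to T_t$.

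Now $M_N^Nf(x)$ is an iterated Banach limit, over $n_1,\dots,n_N$, of averages of values $f(x+u)$ with
\[
u=N^{-1/2}\bigl(u^{(1)}_{n_1}+\dots+u^{(N)}_{n_N}\bigr),
\]
where the superscripts indicate independent choices of signs. Banach limits ignore finitely many terms, so only indices with $n_{l+1}>n_l+k$ matter. For these the summands occupy disjoint columns. Thus $uu^*=aa^*$ and $\|u\|=\|t\|^{1/2}$. So \eqref{eq:bound} holds for $M_N^N$, and therefore for $T_t$.
\end{proof}

Let $W$ be any Banach space, and let $T_t$ act on polynomials $f$ on $X\oplus W$ in the variable $x$. By Lemma \ref{lem:flow}, the function $(x,t,w)\mapsto T_tf(x,w)$ is a polynomial. By \eqref{eq:bound}, the assignment of this function to $f$ extends to a continuous homomorphism
\begin{equation}\label{eq:param}
H_b(X\oplus W)\longrightarrow H_b(X\oplus Z\oplus W).
\end{equation}
We keep the notation $T_t$. By continuity, $T_tT_{-t}=I$ on $H_b(X\oplus W)$, and $T_t$ commutes with freezing any variable other than $x$.

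For $G\in H_b(X\oplus Z\oplus W)$ and $s\in Z$, define elements of $H_b(X\oplus W)$ by
\[
G_s(x,w)=G(x,s,w),\qquad G^P(x,w)=G(x,P(x),w).
\]
The next lemma says that $T_t$ translates $P$ by $t$.

\begin{lemma}\label{lem:chain}
For $t\in Z$ we have $T_t(G^P)=H^P$, where $H_s=T_t(G_{s+t})$.
\end{lemma}

\begin{proof}
By continuity we may assume that $G$ is a polynomial, and we suppress $w$. Let $\partial_t$ denote differentiation along $t$ in the $Z$ variable. We claim that
\begin{equation}\label{eq:chain}
D_t(G^P)=\bigl((D_t+\partial_t)G\bigr)^P .
\end{equation}
Both sides are linear and continuous in $t$, so let $t=\xi\xi^T$. With $v_n$ as in \eqref{eq:rankone},
\[
P(x+\zeta v_n)=P(x)+\zeta^2t+\zeta\bigl(xe_n\xi^T+\xi(xe_n)^T\bigr).
\]
Since $x$ is compact, $\|xe_n\|\to0$, so the last term tends to $0$ in $Z$. As $G$ is Lipschitz on bounded sets,
\[
G^P(x+\zeta v_n)-G(x+\zeta v_n,\,P(x)+\zeta^2t)\longrightarrow0
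\]
uniformly for $|\zeta|\le1$. Taking the coefficient of $\zeta^2$ and applying $\LIM$ gives \eqref{eq:chain}.

The operators $D_t$ and $\partial_t$ commute and are locally nilpotent, and $\exp\partial_t$ is translation by $t$. The lemma follows by exponentiating \eqref{eq:chain}.
\end{proof}

\subsection{Splitting off the hidden variables}

Define $Q$ on $H_b(X\oplus W)$ by
\[
Qf(x,w)=(T_{-P(x)}f)(x,w).
\]
Equivalently, $Qf=G^P$ with $G_s=T_{-s}f$. By \eqref{eq:param}, $Q$ is a continuous homomorphism. Let
\[
\cK(W)=\{f\in H_b(X\oplus W):Qf=f\}.
\]
Since $Q$ acts only in the variable $x$, a linear isomorphism $W\cong W'$ induces an algebra isomorphism $\cK(W)\cong\cK(W')$.

\begin{proposition}\label{prop:split}
For every Banach space $W$, the algebras $H_b(X\oplus W)$ and $\cK(Z\oplus W)$ are isomorphic.
\end{proposition}

\begin{proof}
Evaluate the identity of Lemma \ref{lem:chain} at $(x,w)$, with $t=-P(x)$. This gives $Q(G^P)=Q(G_0)$ for every $G$. Applying this to the function $H$ of that lemma, we obtain
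\begin{equation}\label{eq:Q1}
QT_t(G^P)=QT_t(G_t).
\end{equation}
The choice $G_s=T_{-s}f$ yields
\begin{equation}\label{eq:Q2}
QT_tQ=Q,\qquad\text{and in particular}\qquad Q^2=Q .
\end{equation}

Define continuous homomorphisms
\[
\Phi\colon H_b(X\oplus W)\to\cK(Z\oplus W),\qquad \Psi\colon\cK(Z\oplus W)\to H_b(X\oplus W)
\]
by $(\Phi f)_t=QT_tf$ and $\Psi G=G^P$. Here $\Phi$ is the map \eqref{eq:param} followed by $Q$ with parameter space $Z\oplus W$. Its range lies in $\cK(Z\oplus W)$ because $Q^2=Q$. On the one hand,
\[
\Psi\Phi f(x,w)=(T_{-P(x)}T_{P(x)}f)(x,w)=f(x,w).
\]
On the other hand, if $G\in\cK(Z\oplus W)$ then $G_t=QG_t$ for all $t$. So \eqref{eq:Q1} and \eqref{eq:Q2} give
\[
(\Phi\Psi G)_t=QT_t(G^P)=QT_tG_t=QT_tQG_t=QG_t=G_t .\qedhere
\]
\end{proof}

\subsection{Failure of the Banach--Stone theorem}

The last step is an instance of Pe\l czy\'nski's decomposition method.

\begin{proof}[Proof of Theorem \ref{thm:entire}]
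Separating odd and even columns shows that $S_q\cong S_q\oplus S_q$. With respect to odd and even indices, the matrices
$\left(\begin{smallmatrix}0&w\\ w^T&0\end{smallmatrix}\right)$ with $w\in S_q$
form a complemented copy of $S_q$ in $Z$. Hence $Z\cong Z\oplus S_q$. Proposition \ref{prop:split}, applied with $W=0$ and with $W=S_q$, gives
\[
H_b(S_{2q})\cong\cK(Z)\cong\cK(Z\oplus S_q)\cong H_b(S_{2q}\oplus S_q).
\]

For $q=1$ we have $S_2\cong\ell_2$, and splitting off one column shows that $S_1\cong\ell_2\oplus S_1$. Thus $H_b(\ell_2)\cong H_b(S_1)$.

For $q=3/2$, the spaces $S_3$ and $S_3\oplus S_{3/2}$ are superreflexive. The first has type $2$ \cite{TJ}. The second contains $\ell_{3/2}$, so it does not have type $2$. The two spaces are therefore not isomorphic, and by reflexivity neither are their duals.
\end{proof}

\begin{remark}
The isomorphism just constructed preserves evaluation at the origin, but it sends each linear functional on the summand $S_q$ to a quadratic polynomial $\ell\circ P$ with $\ell\in Z^*$. So the step that fails for entire functions is the passage from origin preserving to graded isomorphisms.
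\end{remark}

\section{Classification on balls}\label{sec:class}

\subsection{Reduction of the isomorphism problem to biholomorphisms}

By Theorem \ref{thm:entire}, an isomorphism need not be a composition operator. On balls we can exclude this behavior. Lemma \ref{lem:induced}(a) lets us test the difference $\varphi k-k\circ g$ at the boundary, where we shall find that it vanishes.

\begin{proposition}\label{prop:wu}
Every isomorphism $\varphi\colon H_{wu}(B_X)\to H_{wu}(B_Y)$ has the form $\varphi f=f\circ g$, where $g\colon B_{Y^{**}}\to B_{X^{**}}$ is an admissible bijection with admissible inverse.
\end{proposition}

\begin{proof}
Let $g$ be as in Lemma \ref{lem:induced}. Let $\mathcal B_X$ and $\mathcal B_Y$ be the uniform algebras of bounded elements of $H_{wu}(B_X)$ and $H_{wu}(B_Y)$. Fix a polynomial $k\in H_{wu}(B_X)$ and put $F=\varphi k-k\circ g\in\mathcal B_Y$.

Let $\psi$ be a character in the Shilov boundary of $\mathcal B_Y$. Then $\psi\circ\varphi$ lies in the Shilov boundary of $\mathcal B_X$. Point evaluations norm both algebras, so their closures contain the Shilov boundaries. Choose nets $y_i\in B_Y$ and $x_j\in B_X$ with $\delta_{y_i}\to\psi$ and $\delta_{x_j}\to\psi\circ\varphi$.

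Define $z\in\ol B_{X^{**}}$ by $\langle z,x^*\rangle=\psi(\varphi x^*)$. Both $x_j$ and $g(y_i)$ converge weak-$*$ to $z$. Since $k$ is weak-$*$ continuous on $\ol B_{X^{**}}$,
\[
\psi(\varphi k)=\lim_j k(x_j)=k(z)=\lim_i k(g(y_i))=\psi(k\circ g).
\]
Thus $F$ vanishes on the Shilov boundary, and so $F=0$.

By density of the polynomials, $\varphi f=f\circ g$ for all $f$. In the same way, $\varphi^{-1}$ is composition with an admissible map $h$. Applying $\varphi^{-1}\varphi$ and $\varphi\varphi^{-1}$ to linear functionals shows that $h=g^{-1}$.
\end{proof}

For $H_b$, polynomials are no longer weak-$*$ continuous, and we use norm convergence instead. We need Stegall's variational principle \cite{Ste}: \emph{if $X$ has the Radon--Nikod\'ym property, $u$ is a bounded upper semicontinuous real function on $\ol B_X$, and $\epsilon>0$, then there are $x^*\in X^*$ with $\|x^*\|<\epsilon$ and $x_0\in\ol B_X$ such that every maximizing sequence for $u+\operatorname{Re}x^*$ converges in norm to $x_0$.} Using this principle to produce holomorphic peak functions is a known device; see for instance \cite{CLS}.

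\begin{proposition}\label{prop:rnp}
If $X$ has the Radon--Nikod\'ym property, then every isomorphism $\varphi\colon H_b(B_X)\to H_b(B_Y)$ has the form $\varphi f=f\circ g$ for a biholomorphism $g\colon B_Y\to B_X$.
\end{proposition}

\begin{proof}
Let $g\colon B_Y\to B_{X^{**}}$ be as in Lemma \ref{lem:induced}.

\emph{Claim.} If $F$ is a nonzero bounded holomorphic function on $B_Y$, then there are $x_0\in\ol B_X$ and $y_n\in B_Y$ such that $F(y_n)\not\to0$, $\|g(y_n)-x_0\|\to0$, and $\varphi k(y_n)\to k(x_0)$ for every polynomial $k$ on $X$.

Assume that $\|F\|_\infty=1$ and put $G=\varphi^{-1}F$, so that $\|G\|_\infty=1$. Let $u$ be the upper semicontinuous envelope on $\ol B_X$ of $\max(\log|G|,-1)$. Apply Stegall's principle with $\epsilon=1/10$ to obtain $x^*$ and $x_0$. Set $f=cGe^{x^*}$, with $c>0$ chosen so that $\|f\|_\infty=1$. Then $|\log c|\le\epsilon$, and hence $\|f-G\|_\infty\le e^{2\epsilon}-1<1/4$.

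The supremum of $\log|G|+\operatorname{Re}x^*$ on $B_X$ is at least $-\epsilon$, which exceeds $-1+\epsilon$. It therefore equals the maximum of $u+\operatorname{Re}x^*$. Consequently $|f(x_n)|\to1$ implies $x_n\to x_0$, and so
\[
\eta_m:=\sup_{x\in B_X}\|x-x_0\|\,|f(x)|^m\longrightarrow0\qquad(m\to\infty).
\]

Choose $y_n\in B_Y$ with $|\varphi f(y_n)|\to1$. Then $\liminf|F(y_n)|\ge3/4$. If $k$ is a polynomial with Lipschitz constant $C$ on $\ol B_X$, then
\[
|\varphi k(y_n)-k(x_0)|\,|\varphi f(y_n)|^m\le\|(k-k(x_0))f^m\|_\infty\le C\eta_m .
\]
Letting $n\to\infty$ and then $m\to\infty$ shows that $\varphi k(y_n)\to k(x_0)$. The convergence is uniform over $k\in B_{X^*}$, so $\|g(y_n)-x_0\|\to0$. This proves the claim.

Let $\xi\in X^{***}$ annihilate $X$, and put $F=\xi\circ g$. If $F$ were nonzero, the claim would give both $F(y_n)\not\to0$ and $F(y_n)\to\xi(x_0)=0$. So $F=0$ for all such $\xi$, and $g$ takes values in $B_X$. For a polynomial $k$ we may now form the bounded function $F=\varphi k-k\circ g$, and the same argument shows that it is zero. By density, $\varphi f=f\circ g$ for every $f\in H_b(B_X)$.

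Let $h\colon B_X\to B_{Y^{**}}$ be the map induced by $\varphi^{-1}$. For $y\in B_Y$ and $y^*\in Y^*$,
\[
y^*(y)=\varphi(\varphi^{-1}y^*)(y)=\langle h(g(y)),y^*\rangle .
\]
Hence $h'(g(0))\,g'(0)$ is the canonical embedding of $Y$ in $Y^{**}$. It follows that $g'(0)$ embeds $Y$ isomorphically in $X$, so $Y$ has the Radon--Nikod\'ym property too. By what we have proved, $h$ takes values in $B_Y$ and $\varphi^{-1}$ is composition with $h$. Therefore $h=g^{-1}$.
\end{proof}

\subsection{The disc trick in Banach spaces}

For $\lambda\in\mathbb T$, let $U_\lambda$ denote multiplication by $\lambda$. Hartz and Shalit \cite[Section 4.2]{HS} show that if $g$ is a biholomorphism between homogeneous subsets of Hilbert balls, then a suitable word
\[
g\circ U_\lambda\circ g^{-1}\circ U_\mu\circ g
\]
fixes the origin. Their proof, following \cite{Har}, uses the Schwarz lemma to find a disc through the origin that $g$ maps onto another such disc. This step is already unavailable in the bidisc. We use the same word, but ask only that it bring $g(0)$ closer to the origin, and then we repeat.

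That biholomorphic unit balls belong to isometric spaces is a theorem of Kaup and Upmeier \cite{KU}. What we need beyond their statement is that the isometry be a norm limit of derivatives of such words, because this preserves weak-$*$ continuity. For homogeneous varieties in balls of finite dimensional operator spaces, a substitute for the disc trick, called the two-circle trick, was recently found in \cite{SSSS}.

\begin{lemma}\label{lem:disc}
Let $X_1,X_2$ be Banach spaces and let $g\colon B_{X_1}\to B_{X_2}$ be a biholomorphism. There are $\lambda,\mu\in\mathbb T$ such that the biholomorphisms
\[
g_0=g,\qquad g_{n+1}=g_n\circ U_\lambda\circ g_n^{-1}\circ U_\mu\circ g_n\circ U_{\ol{\lambda\mu}}
\]
satisfy $g_n(0)\to0$, and $g_n'(0)$ converges in norm to a surjective isometry.
\end{lemma}

\begin{proof}
Put $b_n=g_n(0)$, $L_n=g_n'(0)$, $\delta=1-\|b_0\|$ and $\epsilon=\delta^2/4$. Choose $\mu\in\mathbb T$ with $|\mu-1|=\epsilon$, and then $\lambda\in\mathbb T$ with $\lambda(\mu-1)=-\epsilon$.

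Suppose inductively that $\|b_n\|\le1-\delta$. The automorphism $R=g_n\circ U_\lambda\circ g_n^{-1}$ of $B_{X_2}$ satisfies $R(b_n)=b_n$ and $R'(b_n)=\lambda I$. It is bounded by $1$ on the ball of radius $\delta$ about $b_n$, so $R'$ is bounded by $2/\delta$ on the concentric ball of radius $\delta/2$. For $\|v\|<\delta/2$, the Cauchy estimates and the Schwarz lemma give
\begin{equation}\label{eq:cauchy}
\|R(b_n+v)-b_n-\lambda v\|\le\frac{2\|v\|^2}{\delta^2},\qquad
\|R'(b_n+v)-\lambda I\|\le\frac{8\|v\|}{\delta^2}.
\end{equation}
Take $v=(\mu-1)b_n$. Then $\|v\|=\epsilon\|b_n\|<\delta/2$ and $\lambda v=-\epsilon b_n$. Moreover,
\[
b_{n+1}=R(b_n+v),\qquad L_{n+1}=\ol\lambda\,R'(b_n+v)L_n .
\]
Since $2\epsilon^2/\delta^2=\epsilon/2$ and $\|L_n\|\le1$, the estimates \eqref{eq:cauchy} yield
\[
\|b_{n+1}\|\le(1-\epsilon)\|b_n\|+\tfrac\epsilon2\|b_n\|^2\le\bigl(1-\tfrac\epsilon2\bigr)\|b_n\|,
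\qquad
\|L_{n+1}-L_n\|\le2\|b_n\|.
\]

So the induction continues, $b_n\to0$ geometrically, and $L_n$ converges in norm to a contraction $L$. The Cauchy estimate for $g_n^{-1}$ at $b_n$ gives $\|L_n^{-1}\|\le(1-\|b_n\|)^{-1}$. Hence $L$ is invertible and $\|L^{-1}\|\le1$.
\end{proof}

\subsection{Classification}

\begin{proof}[Proof of Theorem \ref{thm:balls}]
(1) If $u\colon X^*\to Y^*$ is a surjective linear isometry, then $u^*$ and its inverse are admissible. So $f\mapsto f\circ u^*$ is an isomorphism of $H_{wu}(B_X)$ onto $H_{wu}(B_Y)$.

Conversely, let $\varphi$ be an isomorphism, and let $g\colon B_{Y^{**}}\to B_{X^{**}}$ be the biholomorphism from Proposition \ref{prop:wu}. Apply Lemma \ref{lem:disc} to $g$, and let $L=\lim g_n'(0)$. Each $g_n$ is a word in $g$, $g^{-1}$ and rotations, so it is admissible. For $x^*\in X^*$, the function $x^*\circ g_n$ therefore lies in $H_{wu}(B_Y)$, and its linear Taylor term $x^*\circ g_n'(0)$ lies in $Y^*$.

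Since $Y^*$ is norm closed in $Y^{***}$, the formula $u(x^*)=x^*\circ L$ defines an operator $u\colon X^*\to Y^*$, and $u^*=L$. As $L$ is a surjective isometry, so is $u$.

(2) A surjective linear isometry $Y\to X$ induces an isomorphism by composition. Conversely, by Proposition \ref{prop:rnp} every isomorphism is composition with a biholomorphism $B_Y\to B_X$. Lemma \ref{lem:disc} then provides a surjective linear isometry $Y\to X$.
\end{proof}

\begin{remark}
The two theorems apply to the same spaces with opposite outcomes. The algebra $H_b(B_{\ell_2})$ singles out $\ell_2$ isometrically among all Banach spaces, whereas $H_b(\ell_2)$ does not detect whether the underlying space is reflexive.
\end{remark}

\end{document}
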